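\documentclass[prb,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}
\newcommand{\QLZ}{Q_{\scriptscriptstyle LZ}}
\newcommand{\eb}{\bar\epsilon}
\newcommand{\bh}{\hat{\bm b}}

\title{Landau-Zener transition driven by a smooth noise with arbitrary correlation time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the probability to stay on a diabatic level when the coupling, $J(t)$, between two crossing levels is a smooth stationary noise. For strong Gaussian noise we obtain a formula for the average probability whose relative error tends to zero uniformly in the correlation time, $0<\tau_c<\infty$. The formula contains a product over the zeros of $J(t)$ and describes the whole crossover from slow to fast noise. It shows that the logarithmic enhancement predicted for slow noise by Luo and Raikh is absent, and it corrects the coefficients of their two power laws. For noise of arbitrary strength, Gaussian or not, we also find the leading finite-$\tau_c$ correction to the static average. It equals $16\pi^2v^{-4}\langle J^4\dot J^2e^{-2\pi J^2/v}\rangle$, where $v$ is the sweep velocity. Both results are proved.
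\end{abstract}

\maketitle

\section{Introduction}

Two diabatic levels, $\pm vt/2$, coupled by a matrix element $J$ are described by the Hamiltonian
\begin{equation}
\label{H}
H=\frac{vt}{2}\sigma_z+J\sigma_x .
\end{equation}
When $J$ is constant, a particle prepared on one of the levels remains on it with the probability [\onlinecite{LZ}]
\begin{equation}
\label{LZ}
Q_0(J)=\exp\left(-2\pi J^2/v\right).
\end{equation}
We denote the same probability by $\QLZ$ when the coupling is a stationary noise,
\begin{equation}
\label{noise}
J(t)=J_c\,\xi(t/\tau_c),\qquad g=J_c/v^{1/2},\qquad T=v^{1/2}\tau_c .
\end{equation}
Here $g$ and $T$ are the dimensionless strength and correlation time. For Gaussian noise with zero mean and variance $J_c^2$, Kayanuma [\onlinecite{Kayanuma}] found the two limits
\begin{equation}
\label{Kayanuma}
\langle\QLZ\rangle_{T\to0}=\tfrac12\left(1+e^{-4\pi g^2}\right),\qquad
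\langle\QLZ\rangle_{T\to\infty}=\langle Q_0(J)\rangle=(1+4\pi g^2)^{-1/2}.
\end{equation}
Later work treated (i) fast noise on top of a regular coupling, and the fluctuations it causes [\onlinecite{Pokrovsky}]; (ii) fast and static noise in two- and three-level systems [\onlinecite{Kenmoe}]; (iii) weak noise with finite $\tau_c$ on top of a large regular coupling [\onlinecite{Malla}]; and (iv) nonreciprocal and nonlinear versions of the model [\onlinecite{Cao}].

The closest work to ours is that of Luo and Raikh [\onlinecite{Luo}], who considered strong smooth noise, $g\gg1$, at finite $T$. They pointed out that $\langle\QLZ\rangle$ is then set by a zero of $J(t)$ near the level crossing, and they solved the problem with a linear $J(t)$ by a rotation of the basis. They predicted $\langle\QLZ\rangle\propto g^{-1}\ln g$ for $T\to\infty$, in conflict with Eq.~(\ref{Kayanuma}). They also predicted a correction $\propto T^{-2}$ for $T\gg g$ and a law $\propto T^{-3/2}$ for $g^{1/3}\ll T\ll g$. Their calculation stops at $T\sim g^{1/3}$, where several zeros contribute and $\langle\QLZ\rangle$ becomes of order one.

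In this paper we find $\langle\QLZ\rangle$ for strong Gaussian noise at all $T$. We take
\begin{equation}
\label{MA}
\xi(s)=\int f(s-u)\,dW(u),\qquad \int f^2\,ds=1,
\end{equation}
where $dW$ is white noise and $f$ is a real Schwartz function whose Fourier transform, $\hat f(\omega)=\int f(s)e^{i\omega s}ds$, has no real zeros. Let $K(s)=\langle\xi(s)\xi(0)\rangle$ and $\kappa=\langle\xi'^2\rangle=-K''(0)$. The correlator $K=e^{-s^2}$, with $\kappa=2$, is an example. Introduce the parameters
\begin{equation}
\label{param}
\epsilon=\frac{v\tau_c}{2J_c}=\frac{T}{2g},\qquad
\lambda=\frac{v^2\tau_c^3}{4J_c}=\frac{T^3}{4g},
\end{equation}
and the functions
\begin{equation}
\label{FG}
{\cal F}(\lambda)=\frac12-\frac12\left\langle\prod_{\xi(s_k)=0}\left[1-2\exp\left(-\frac{\pi\lambda s_k^2}{|\xi'(s_k)|}\right)\right]\right\rangle,
\qquad
{\cal G}(\epsilon)=\frac{\langle(\epsilon^2+\xi'^2)^{3/4}\rangle}{\langle|\xi'|^{3/2}\rangle}.
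\end{equation}
The product runs over all zeros of the noise. Our first result is that
\begin{equation}
\label{main}
\lim_{g\to\infty}\ \sup_{0<T<\infty}\left|\frac{\langle\QLZ\rangle}{{\cal F}(\lambda)\,{\cal G}(\epsilon)}-1\right|=0 .
\end{equation}

Our second result holds at any fixed $g$ and does not require Gaussian statistics or zero mean. For $T\to\infty$,
\begin{equation}
\label{main2}
\langle\QLZ\rangle=\left\langle e^{-2\pi J^2/v}\right\rangle+\frac{16\pi^2}{v^4}\left\langle J^4\dot J^2e^{-2\pi J^2/v}\right\rangle+O(T^{-5/2}).
\end{equation}
The second term is proportional to $T^{-2}$.

Section~\ref{Sec:tools} contains the estimates used throughout. In Sect.~\ref{Sec:single} we treat the domain in which one zero of the noise matters. In Sect.~\ref{Sec:many} we treat many zeros and complete the proof of Eq.~(\ref{main}). Equation~(\ref{main2}) is derived in Sect.~\ref{Sec:weak}. Section~\ref{Sec:end} compares the results with Ref.~[\onlinecite{Luo}].

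\section{Adiabatic motion and an isolated crossing}
\label{Sec:tools}

In the time $s=t/\tau_c$, the Bloch vector obeys
\begin{equation}
\label{Bloch}
\bm n'=\frac2h\,\bm b\times\bm n,\qquad \bm b=\xi(s)\,\bm e_x+\epsilon s\,\bm e_z,\qquad h=\frac{1}{J_c\tau_c}=\frac1{gT}.
\end{equation}
Note that $\lambda=\epsilon^2/h=2g^2\epsilon^3$. Let $R(s_2,s_1)$ be the rotation that solves Eq.~(\ref{Bloch}). By Duhamel's formula, a change $\delta\bm\Omega(s)$ of the angular velocity changes $R$ in operator norm by
\begin{equation}
\label{Duhamel}
\|\delta R\|\le\int|\delta\bm\Omega|\,ds .
\end{equation}

Put $r=|\bm b|$ and $\bh=\bm b/r$. The probability to change the adiabatic level during an interval $I=[s_1,s_2]$ is
\begin{equation}
Q_I=\tfrac12\left[1-\bh(s_2)\cdot R(s_2,s_1)\bh(s_1)\right].
\end{equation}
Since $\bh(\pm\infty)=\pm\bm e_z$, the limit of $Q_I$ for the whole axis is $\QLZ$. We also use
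$\Delta_I=|R(s_2,s_1)\bh(s_1)-\bh(s_2)|=2Q_I^{1/2}$. If $I$ is divided into consecutive intervals $I_-,I_0,I_+$, the triangle inequality gives
\begin{equation}
\label{split}
|Q_I-Q_{I_0}|\le\tfrac12\left(\Delta_{I_-}+\Delta_{I_+}\right).
\end{equation}

(i) {\em Adiabatic motion.} Let $\bm b$ be any smooth field in the $xz$ plane that does not vanish on $I$. Write $\bh=(\sin\theta,0,\cos\theta)$ and $\mu=h\theta'/2r$. The vector $\bh-\mu\bm e_y$ satisfies the Bloch equation up to the residual $-\mu'\bm e_y$. Therefore
\begin{equation}
\label{adiab}
\Delta_I\le|\mu(s_1)|+|\mu(s_2)|+\int_I|\mu'|\,ds .
\end{equation}
From $\mu=h(\bm b\times\bm b')_y/2r^3$ we have
\begin{equation}
\label{mugen}
|\mu|\le\frac{h|\bm b'|}{2r^2},\qquad|\mu'|\le\frac h2\left(\frac{|\bm b''|}{r^2}+\frac{3|\bm b'|^2}{r^3}\right).
\end{equation}
For the particular field in Eq.~(\ref{Bloch}),
\begin{equation}
\label{mu}
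\mu=\frac{h\epsilon\,(s\xi'-\xi)}{2r^3},\qquad
|\mu'|\le\frac{h\epsilon}{2}\left[\frac{|s\xi''|}{r^3}+\frac{3(|s\xi'|+|\xi|)(\epsilon+|\xi'|)}{r^4}\right].
\end{equation}

(ii) {\em An isolated crossing.} Set $h=1$. Consider a sequence of planar fields $\tilde{\bm b}(u)$ on intervals $I$ whose ends tend to $\pm\infty$. Suppose that $\tilde{\bm b}(u)\to\bm b_0+u\bm w$ locally uniformly, with $\bm w\ne0$. Suppose also that, for $|u|$ larger than a fixed number, $\tilde{\bm b}'$ and $\tilde{\bm b}''$ are bounded and $|\tilde{\bm b}|\ge c|u|$, uniformly along the sequence. Then
\begin{equation}
\label{isolated}
Q_I\to\exp\left(-\pi|\bm b_0\times\bm w|^2/|\bm w|^3\right).
\end{equation}
Indeed, by Eqs.~(\ref{split})--(\ref{mugen}), restricting $I$ to $[-U,U]$ changes $Q_I$ by $O(1/U)$. On $[-U,U]$, Eq.~(\ref{Duhamel}) allows us to replace the field by its limit. A rotation about $\bm e_y$, as in Ref.~[\onlinecite{Luo}], turns the limit into the standard problem with $v=2|\bm w|$ and $J=|\bm b_0\times\bm w|/|\bm w|$. Letting $U\to\infty$ and using Eq.~(\ref{LZ}) gives Eq.~(\ref{isolated}). Sharper results for deterministic crossings with a small gap are given in Refs.~[\onlinecite{Hagedorn,Watanabe}].

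(iii) {\em Distant times.} For the noise (\ref{MA}), the variables $\xi(s)$ and $\xi'(s)$ are independent, and $\xi(s)$ has a bounded density. Hence
$\langle r^{-4}\rangle\le C|\epsilon s|^{-3}$ and $\langle|\xi|r^{-4}\rangle\le C|\epsilon s|^{-2}$. Here and in Sect.~\ref{Sec:single}, $C$ denotes constants that depend only on $f$. In the first term of the bound (\ref{mu}) we use $r\ge\epsilon|s|$. This yields
\begin{equation}
\langle|\mu'(s)|\rangle\le\frac{C\eb^2}{\lambda s^2},\qquad\eb=\max(1,\epsilon).
\end{equation}
Almost surely $\mu(\pm\infty)=0$, because $\xi$ and $\xi'$ grow more slowly than any power of $|s|$. It follows from Eqs.~(\ref{split}) and (\ref{adiab}) that $\QLZ$ exists almost surely, and that for every $\sigma>0$
\begin{equation}
\label{tail}
\langle\Delta_{(-\infty,-\sigma]}\rangle+\langle\Delta_{[\sigma,\infty)}\rangle+\langle|\QLZ-Q_{[-\sigma,\sigma]}|\rangle\le\frac{C\eb^2}{\lambda\sigma}.
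\end{equation}

\section{Strong noise: a single zero}
\label{Sec:single}

Let $g\to\infty$ and $\lambda\to\infty$, with no condition on $\epsilon$. The small parameter in this domain is
\begin{equation}
q=\eb^{3/2}\lambda^{-1/2}=\max\left[\lambda^{-1/2},(2g^2)^{-1/2}\right].
\end{equation}
We will show that
\begin{equation}
\label{single}
\langle\QLZ\rangle=\frac{1+o(1)}{(2\pi\lambda)^{1/2}}\left\langle(\epsilon^2+\xi'^2)^{3/4}\right\rangle .
\end{equation}
It suffices to do so along sequences on which $\epsilon/\eb\to\alpha$ and $1/\eb\to\beta$.

Write $\xi(s)=qyK(s)+\zeta(s)$, where $qy=\xi(0)$. The process $\zeta$ is independent of $y$, and $\zeta(0)=0$. The slope $\gamma=\zeta'(0)=\xi'(0)$ is Gaussian with variance $\kappa$. We consider bounded and large $y$ in turn.

(i) {\em Bounded $y$.} Take the window $|s|\le\sigma=q^{1/2}/\eb$. By Eq.~(\ref{tail}), discarding the rest of the axis causes a mean error $O(q^{3/2})$. Fix $y$ and a realization of $\zeta$ with $\gamma\ne0$. Then $\xi'\to\gamma$ uniformly in the window.

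Substitute $s=s_*+\rho u$, with $\rho=(h/\eb)^{1/2}$ and with a center $s_*$ chosen below. The rescaled field is $\tilde{\bm b}(u)=(\rho/h)\bm b(s)$. Since $\rho\le q/\eb$, the length $\sigma/\rho$ tends to infinity and $\tilde{\bm b}''\to0$. Moreover,
\begin{equation}
\tilde{\bm b}'=\bm b'/\eb\to\bm w=\beta\gamma\,\bm e_x+\alpha\,\bm e_z
\end{equation}
uniformly in the whole window.

If $\alpha>0$, we take $s_*=0$. Then $\tilde{\bm b}(0)\to(y/\alpha)\bm e_x$. If $\alpha=0$, then $\beta=1$, and we take for $s_*$ the zero of $\xi$ in the window, $s_*=-qy/\gamma+o(q)$. Then $\tilde{\bm b}(0)=\lambda^{1/2}s_*\bm e_z\to-(y/\gamma)\bm e_z$. In both cases Eq.~(\ref{isolated}) applies and gives
$Q_{[-\sigma,\sigma]}\to\exp(-\pi y^2/|\bm w|^3)$. By bounded convergence, for each fixed $Y$,
\begin{equation}
\label{core}
q^{-1}\left\langle\QLZ\,1_{|y|\le Y}\right\rangle\to\frac1{(2\pi)^{1/2}}\int_{-Y}^Ydy\,\left\langle e^{-\pi y^2/|\bm w|^3}\right\rangle .
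\end{equation}

(ii) {\em Large $y$.} Now take $\sigma=Mq/\eb$ with fixed $M\ge1$, so that eventually $\sigma\le1$. The mean error in Eq.~(\ref{tail}) is at most $Cq/M$. Put $m=1+\sup_{|s|\le1}(|\xi'|+|\xi''|)$.

Suppose first that $|y|>2Mm$. Then $\sigma\eb m\le q|y|/2$. In the window we therefore have $r\ge q|y|/2$ and $|s\xi'|+|\xi|\le2q|y|$. Equations~(\ref{adiab}) and (\ref{mu}) give
\begin{equation}
\Delta_{[-\sigma,\sigma]}\le Ch\epsilon/(qy)^2\le C/y^2 ,
\end{equation}
where we used $h\epsilon=\epsilon^3/\lambda\le q^2$. For $|y|\le2Mm$ we use the bound $Q_I\le1$. Thus $Q_{[-\sigma,\sigma]}\le CM^2m^2/y^2$ for all $y$.

The conditional mean of $m^2$ at a given $\xi(0)$ is at most $C[1+\xi(0)^2]$. Its product with the Gaussian density of $\xi(0)$ is bounded. Consequently,
\begin{equation}
\label{wings}
\limsup\ q^{-1}\left\langle\QLZ\,1_{|y|>Y}\right\rangle\le C/M+CM^2/Y .
\end{equation}

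We set $M=Y^{1/3}$, add Eqs.~(\ref{core}) and (\ref{wings}), and let $Y\to\infty$. The result is $q^{-1}\langle\QLZ\rangle\to(2\pi)^{-1/2}\langle|\bm w|^{3/2}\rangle$, which is Eq.~(\ref{single}).

The remaining average is the integral representation of the confluent hypergeometric function $U$:
\begin{equation}
\label{Tricomi}
\langle\QLZ\rangle\simeq\frac{z^{1/2}U(\frac12,\frac94,z)}{2\pi^{1/2}g},\qquad
{\cal G}=\frac{\pi^{1/2}}{\Gamma(5/4)}\,z^{5/4}U(\tfrac12,\tfrac94,z),\qquad z=\frac{T^2}{8\kappa g^2}.
\end{equation}
The first of these relations holds whenever $g\gg1$ and $T\gg g^{1/3}$.

\section{Strong noise: many zeros}
\label{Sec:many}

We use two standard facts about smooth stationary Gaussian processes [\onlinecite{Azais}]. Almost surely the zeros of $\xi$ are simple and isolated. For any continuous $\Phi\ge0$, the Kac-Rice formula reads
\begin{equation}
\label{Rice}
\Big\langle\sum_k\Phi\big(s_k,\xi'(s_k)\big)\Big\rangle=\frac1{(2\pi)^{1/2}}\int ds\,\big\langle|\gamma|\,\Phi(s,\gamma)\big\rangle .
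\end{equation}
Equation~(\ref{Rice}) shows that the sum of the exponentials in Eq.~(\ref{FG}) has the finite mean $(2\pi\lambda)^{-1/2}\langle|\xi'|^{3/2}\rangle$. Hence the product converges almost surely, and ${\cal F}$ is continuous by dominated convergence. Each factor lies strictly between $-1$ and $1$, so ${\cal F}>0$.

\subsection{Loss of interference between the zeros}

Successive transitions are separated by large St\"uckelberg phases, and it is customary to average over these phases [\onlinecite{Shevchenko}]. In our problem the phases, the positions of the zeros and the slopes are all determined by the same realization of the noise. The averaging therefore needs a justification. We show that the phases can be changed at will by a shift of the noise that hardly changes its distribution.

Let $h\to0$, and consider the field $\bm b=\xi(s)\bm e_x+h^{1/2}\ell_h(s)\bm e_z$. Here $\ell_h$ is an increasing affine function that converges to an affine function $\ell$. For fixed $L$ define
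\begin{equation}
\Pi_L=\prod_{|s_k|<L}(1-2p_k),\qquad p_k=\exp\left(-\pi\ell(s_k)^2/|\xi'(s_k)|\right).
\end{equation}
We claim that
\begin{equation}
\label{window}
1-2\langle\QLZ\rangle=\left\langle\big(1-2Q_{[L,\infty)}\big)\,\Pi_L\,\big(1-2Q_{(-\infty,-L]}\big)\right\rangle+o(1).
\end{equation}
In the proof, $R$ is the evolution over a large interval containing $[-L-1,L+1]$. All estimates are uniform in the ends of this interval.

Fix $\delta>0$. Choose a grid $-L=a_0<\dots<a_N=L$ and a number $\delta'<1$, smaller than half of each cell, such that the following event has probability at least $1-\delta$: every cell contains at most one zero, and there is no zero within $\delta'$ of a grid point. Let $\phi_j$ be a smooth function with unit integral, supported within $\delta'$ of $a_j$. For angles $\vartheta_j\in[0,2\pi]$ consider the shift
\begin{equation}
\label{shift}
\xi\to\xi+h\eta,\qquad\eta=\tfrac12\sum_j\vartheta_j\phi_j .
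\end{equation}

(i) {\em The shift does not change $\langle R\rangle$ in the limit.} By smoothly cutting off high frequencies, we approximate $\eta$ in $L^1$ by a function $\tilde\eta$ whose Fourier transform has compact support. Since $\hat f$ has no zeros, $\tilde\eta=f*\psi$ with $\psi\in L^2$. The shift of $\xi$ by $h\tilde\eta$ is then the shift $dW\to dW+h\psi\,du$.

By the Cameron-Martin theorem [\onlinecite{Cameron}], this multiplies the measure by $\exp(h\int\psi\,dW-h^2\|\psi\|_2^2/2)$. So $\langle R\rangle$ changes by at most $[\exp(h^2\|\psi\|_2^2)-1]^{1/2}$, which tends to zero. By Eq.~(\ref{Duhamel}), the remainder $h(\eta-\tilde\eta)$ changes $R$ by at most $2\|\eta-\tilde\eta\|_1$. This bound does not depend on $h$ and can be made arbitrarily small.

(ii) {\em The shift inserts rotations.} Fix a realization in the event above. On the support of $\phi_j$, $\bh$ tends uniformly to one of the vectors $\pm\bm e_x$, while $\mu,\mu'\to0$. Equation~(\ref{adiab}) gives $R(a_j,s)\bm e_x\to\bm e_x$ uniformly there. In the interaction picture based at $a_j$, the shift adds the angular velocity $\vartheta_j\phi_j(s)R(a_j,s)\bm e_x$. Up to $o(1)$, it therefore inserts at the time $a_j$ a rotation by the angle $\vartheta_j$ about $\bm e_x$.

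(iii) {\em Averaging.} By step (i), we may average over independent uniform angles $\vartheta_j$. Each inserted rotation is then replaced by the projector $\bm e_x\bm e_x^{T}=\bh(a_j)\bh(a_j)^{T}+o(1)$. As a result, $1-2\QLZ$ is replaced by the product of the factors $1-2Q_I$ for the cells and for the two outer half-lines.

For a cell without a zero, $Q_I\to0$ by Eq.~(\ref{adiab}). For a cell with the zero $s_k$, put $s=s_k+h^{1/2}u$. The rescaled field $h^{-1/2}\bm b$ tends to $\xi'(s_k)u\,\bm e_x+\ell(s_k)\bm e_z$. Since the zero is simple and is the only one in the cell, $|\xi(s)|\ge c|s-s_k|$ throughout the cell. Equation~(\ref{isolated}) then gives $Q_I\to p_k$. The realizations outside the chosen event contribute $O(\delta)$, and $\delta$ is arbitrary. This proves Eq.~(\ref{window}).

\subsection{Crossover to the fast noise}

Suppose that $g\to\infty$ and $\lambda\to\lambda_*$, with $0<\lambda_*<\infty$. Then $\epsilon\to0$ and $h\to0$. We use Eq.~(\ref{window}) with $\ell_h=\lambda^{1/2}s$. By Eq.~(\ref{tail}), the two outer factors differ from $1$ by $O(1/\lambda L)$ in the mean. Letting $L\to\infty$ after $g\to\infty$, we obtain
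\begin{equation}
\label{cross}
\langle\QLZ\rangle\to{\cal F}(\lambda_*).
\end{equation}

Next suppose that $\lambda\to0$ and $h\to0$. We move the origin of time to $s=\lambda^{-1/2}$, which leaves the statistics of the noise unchanged. Now $\ell_h=1+\lambda^{1/2}s\to1$, and Eq.~(\ref{window}) gives
\begin{equation}
\limsup|1-2\langle\QLZ\rangle|\le\langle|\Pi_L|\rangle,\qquad p_k=e^{-\pi/|\xi'(s_k)|}.
\end{equation}
By Eq.~(\ref{Rice}), the zeros with $1/4<p_k<3/4$ have positive density. The process (\ref{MA}) is ergodic, so almost surely there are infinitely many of them. Hence $\langle|\Pi_L|\rangle\to0$ as $L\to\infty$, and $\langle\QLZ\rangle\to1/2$.

The zeros are no longer separate crossings when $h$ does not tend to zero. This case is treated in Appendix~\ref{App:fast}, with the same outcome. Altogether,
\begin{equation}
\label{half}
\langle\QLZ\rangle\to\tfrac12\qquad\text{whenever } g\to\infty \text{ and }\lambda\to0 .
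\end{equation}

The behavior of ${\cal F}$ at both ends follows from these results. Take any sequence $\lambda_j\to\infty$. By Eq.~(\ref{cross}), we can choose $g_j\ge j$ so large that $\epsilon_j<1/j$ and $|\langle\QLZ\rangle-{\cal F}(\lambda_j)|<1/\lambda_j$. Equation~(\ref{single}) applies along this sequence. The same argument for $\lambda_j\to0$, with tolerance $1/j$, uses Eq.~(\ref{half}). We find
\begin{equation}
\label{Fends}
{\cal F}(\lambda\to\infty)\simeq\frac{\langle|\xi'|^{3/2}\rangle}{(2\pi\lambda)^{1/2}}=\frac{(2\kappa)^{3/4}\,\Gamma(5/4)}{\pi\,(2\lambda)^{1/2}},
\qquad{\cal F}(\lambda\to0)=\frac12 .
\end{equation}

We can now prove Eq.~(\ref{main}). Any sequence with $g\to\infty$ has a subsequence on which $\lambda\to\lambda_*\in[0,\infty]$. If $\lambda_*=\infty$, the ratio in Eq.~(\ref{main}) tends to $1$ by Eqs.~(\ref{single}) and (\ref{Fends}). Otherwise $\epsilon^3=\lambda/2g^2\to0$, so that ${\cal G}\to1$. The ratio then tends to $1$ by Eq.~(\ref{cross}) when $\lambda_*>0$, and by Eqs.~(\ref{half}) and (\ref{Fends}) when $\lambda_*=0$.

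\section{Slow noise of arbitrary strength}
\label{Sec:weak}

In this section $g$ is fixed, $T\to\infty$, and we set $v=1$. We assume only that $\xi$ is stationary, that its realizations are smooth, and that $\sup_{0\le s\le1}|\xi^{(k)}(s)|$ has finite moments of all orders for every $k\ge0$. Summation over unit intervals shows that $\sup_s|\xi^{(k)}(s)|/(1+|s|)^{1/2}$ also has finite moments of all orders. We write ${\cal C}$ for any random variable that does not depend on $T$ and has all moments finite.

Let $J_0,J_1,J_2$ be the values of $J,\dot J,\ddot J$ at $t=0$, so that $|J_k|\le{\cal C}T^{-k}$. Both $J_1^2$ and $J_2$ contribute at order $T^{-2}$. A linear approximation of the noise is therefore not enough.

Write $Q[J]$ for the probability to change the adiabatic level with the coupling $J(t)$. Take $A=T^{1/10}$ and a cutoff $\chi(t)=\chi_0(t/A)$, where $\chi_0$ is smooth, equals $1$ on $[-1,1]$, and vanishes outside $[-2,2]$. Appendix~\ref{App:local} shows that $Q[J]$ depends on the coupling outside $[-A,A]$ only at the level $O({\cal C}A^{-N})$, for every $N$. To this accuracy,
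\begin{equation}
Q[J]=Q[J_0+\eta_1+\eta_2],\qquad Q[J_0+J_1t]=Q[J_0+\eta_1],
\end{equation}
where $\eta_1=\chi J_1t$ and $\eta_2=\chi\,(J-J_0-J_1t)$. These functions satisfy
\begin{equation}
\|\eta_1\|_1\le{\cal C}A^2T^{-1},\qquad\|\eta_2\|_1\le{\cal C}A^3T^{-2},\qquad\|\eta_2-\tfrac12J_2\chi t^2\|_1\le{\cal C}A^4T^{-3}.
\end{equation}
By Duhamel's formula, the first and second derivatives of $Q[J_0+\eta]$ with respect to $\eta\in L^1$ are bounded by absolute constants. Let $\Lambda(\eta)$ be the first derivative at $\eta=0$. Taylor's formula gives
\begin{equation}
\label{Taylor}
Q[J]=Q[J_0+J_1t]+\tfrac12J_2\,\Lambda(\chi t^2)+O({\cal C}A^5T^{-3}).
\end{equation}

The first term is given by the right-hand side of Eq.~(\ref{isolated}):
\begin{equation}
Q[J_0+J_1t]=\exp\left[-\frac{2\pi J_0^2}{(1+4J_1^2)^{3/2}}\right]=Q_0(J_0)\left(1+12\pi J_0^2J_1^2\right)+O({\cal C}T^{-4}).
\end{equation}
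The response to the curvature is calculated in Appendix~\ref{App:local}. For every $N$,
\begin{equation}
\label{curv}
\Lambda(\chi t^2)=8\pi J_0^3\,Q_0(J_0)+O({\cal C}A^{-N}).
\end{equation}
Thus, for each realization of the noise,
\begin{equation}
\label{path}
\QLZ=Q_0(J_0)\left[1+12\pi J_0^2J_1^2+4\pi J_0^3J_2\right]+O({\cal C}T^{-5/2}).
\end{equation}
Related corrections for a weakly nonlinear sweep were obtained in Ref.~[\onlinecite{Ashhab}] within the Dykhne-Davis-Pechukas approximation.

To average Eq.~(\ref{path}), note that
\begin{equation}
\frac{d}{dt}\left[4\pi J^3\dot J\,Q_0(J)\right]=Q_0(J)\left[12\pi J^2\dot J^2+4\pi J^3\ddot J-16\pi^2J^4\dot J^2\right].
\end{equation}
The mean of the left-hand side vanishes by stationarity. This proves Eq.~(\ref{main2}). In particular, the leading correction is never negative, whatever the statistics of the noise.

For Gaussian noise with zero mean, $J$ and $\dot J$ are independent, and $\langle\dot J^2\rangle=\kappa g^2/T^2$. Equation~(\ref{main2}) becomes
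\begin{equation}
\label{Gauss}
\langle\QLZ\rangle=\frac1{(1+4\pi g^2)^{1/2}}\left[1+\frac{48\pi^2\kappa\,g^6}{(1+4\pi g^2)^2\,T^2}\right]+O(T^{-5/2}).
\end{equation}
At large $g$ the bracket reduces to $1+3\kappa g^2/T^2$. This agrees with the expansion $z^{1/2}U(\frac12,\frac94,z)\simeq1+3/8z$ in Eq.~(\ref{Tricomi}), which was derived by a different method.

\section{Concluding remarks}
\label{Sec:end}

\begin{itemize}
\item[(i)] For strong noise with $K=e^{-s^2}$, Eq.~(\ref{main}) contains four domains:
\begin{equation}
\label{summary}
\langle\QLZ\rangle\simeq
\begin{cases}
(2\pi^{1/2}g)^{-1}, & T\gg g,\\[2pt]
\pi^{-1}\Gamma(1/4)\,g^{1/2}\,T^{-3/2}, & g^{1/3}\ll T\ll g,\\[2pt]
{\cal F}(T^3/4g), & T\sim g^{1/3},\\[2pt]
1/2, & T\ll g^{1/3}.
\end{cases}
\end{equation}
The first two are joined by Eq.~(\ref{Tricomi}). The first and the last agree with the large-$g$ limits of Eq.~(\ref{Kayanuma}).

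\item[(ii)] Our results confirm the scales $T\sim g$ and $T\sim g^{1/3}$, and the powers $T^{-2}$ and $T^{-3/2}$, proposed in Ref.~[\onlinecite{Luo}]. They change each of the three main formulas of that paper, its Eqs.~(29), (32) and (33). For $K=e^{-s^2}$, the static limit is $(2\pi^{1/2}g)^{-1}$ instead of $(\pi^{1/2}g)^{-1}\ln g$. The coefficient of $g/T^2$ is $3\pi^{-1/2}$ instead of $3(2/\pi)^{1/2}$. The coefficient of $g^{1/2}T^{-3/2}$ is $\Gamma(1/4)/\pi$ instead of $2\Gamma(3/4)/\pi$.

The differences have one source. In Ref.~[\onlinecite{Luo}] a zero at $t_0$ is given the weight $dt_0/\tau_c$, and its slope is drawn from the unconditioned Gaussian distribution. The correct weight, Eq.~(\ref{Rice}), has an additional factor $|\dot J|$, because a realization with a small slope is unlikely to cross zero in a given interval. This factor removes the logarithmic divergence at small slopes. The power $3/2$ is of the same kind as in Wilkinson's law for dissipation by random avoided crossings [\onlinecite{Wilkinson}].

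\item[(iii)] The argument of Sect.~\ref{Sec:many} also gives the whole distribution of $\QLZ$ in the crossover. Replace $R$ by its spin-$n$ representation, which is a bounded Lipschitz function of $R$. The average over $\vartheta_j$ then projects onto the state with zero spin projection on $\bm e_x$. The matrix element for a cell is the Legendre polynomial $P_n(1-2Q_I)$. Therefore, for $g\to\infty$ at fixed $\lambda$,
\begin{equation}
\langle P_n(1-2\QLZ)\rangle\to\Big\langle\prod_kP_n\left(1-2e^{-\pi\lambda s_k^2/|\xi'(s_k)|}\right)\Big\rangle,\qquad n=1,2,\dots
\end{equation}
These moments determine the limiting distribution.

\item[(iv)] Equation~(\ref{main}) is a statement about the leading order. We have not determined the rate of convergence, and the formula does not resolve the small deviation from $1/2$ for fast noise. The function ${\cal F}$ is an explicit average over the zeros of $\xi$, but we have it in elementary form only in the limits (\ref{Fends}). Both results require smooth realizations, so they do not cover telegraph or Ornstein-Uhlenbeck noise.
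\end{itemize}

\appendix

\section{Correlation times $\tau_c\lesssim1/J_c$}
\label{App:fast}

Here we prove Eq.~(\ref{half}) when $g\to\infty$ and $h$ stays away from zero. Then $T=1/gh\to0$. The angular velocity in Eq.~(\ref{Bloch}) is $(2/h)\xi\bm e_x+T^2s\,\bm e_z$. Since $2\QLZ-1=\lim_{S\to\infty}R_{zz}(S,-S)$, it suffices to show that $\langle R_{zz}\rangle\to0$, with estimates that are uniform in large $S$. After passing to a subsequence, there are two cases.

(i) {\em $h$ has a finite positive limit.} Split $\xi=\xi_-+\xi_0+\xi_+$ into the independent contributions of $u<-L$, $|u|<L$ and $u>L$ to Eq.~(\ref{MA}). Replace $\xi$ by $\xi_+$ for $s>2L$, and by $\xi_-$ for $s<-2L$. By Eq.~(\ref{Duhamel}) and the decay of $f$, the mean error is $O(L^{-2})$. For $|s|<2L$, drop the $z$ component of the field. This costs at most $4T^2L^2$.

The evolution over $|s|<2L$ is now a rotation about $\bm e_x$. The contribution of $\xi_0$ to its angle is Gaussian, with a variance that grows as $8L\hat f(0)^2/h^2$ at large $L$. Averaging over $\xi_0$ turns this rotation into $\bm e_x\bm e_x^{T}$, with an error that vanishes as $L\to\infty$.

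What remains is $\langle(R_+)_{zx}\rangle\langle(R_-)_{xz}\rangle$, where $R_\pm$ are the evolutions over the two outer intervals, driven by $\xi_\pm$. The change $\xi_+\to-\xi_+$ conjugates $R_+$ by a rotation through $\pi$ about $\bm e_z$, and so reverses the sign of $(R_+)_{zx}$. Hence the first factor is zero. Letting $L\to\infty$ after $T\to0$ proves the claim.

(ii) {\em $h\to\infty$.} Fix $M$, and put $B=h^{1/2}$ and $N=\lceil Mh^2/B\rceil$. Take $N$ consecutive intervals $I_j$ of length $3B$, the first starting at $s=T^{-2}$. Since $T^2h^2=g^{-2}$, the precession frequency $T^2s$ tends to $1$ uniformly on all of them.

Let $\xi_j$ be the contribution to Eq.~(\ref{MA}) from the middle third, $A_j$, of $I_j$, and let $\xi_0=\xi-\sum_{j\ge1}\xi_j$. These processes are independent. Set each $\xi_j$, $j\ge1$, to zero outside $I_j$. By Eq.~(\ref{Duhamel}) and the decay of $f$, the mean error is $O(NB^{-3}/h)\to0$. At fixed $\xi_0$, the evolutions $R_j$ over the intervals $I_j$ are now independent, and the rest of the evolution is fixed. Therefore
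\begin{equation}
\label{blocks}
\|\langle R\rangle\|\le\Big\langle\prod_{j=1}^N\|\langle R_j\rangle_j\|\Big\rangle+o(1),
\end{equation}
where $\langle\dots\rangle_j$ is the average over $\xi_j$.

Pass to the frame that rotates about $\bm e_z$ by the angle $\varphi(s)=T^2s^2/2$. This does not change the norms in Eq.~(\ref{blocks}). For a unit vector $\bm n$, first-order perturbation theory gives
\begin{equation}
R_j\bm n=\bm n+(\bm a_j^0+\bm a_j)\times\bm n+\bm r_j,\qquad|\bm r_j|\le\varrho_j^2,\qquad\varrho_j=\frac2h\int_{I_j}|\xi_0+\xi_j|\,ds .
\end{equation}
The vector $\bm a_j^0$ depends only on $\xi_0$. The vector $\bm a_j$ lies in the $xy$ plane, and
\begin{equation}
a_{jx}-ia_{jy}=\frac2h\int_{I_j}\xi_j\,e^{i\varphi}ds=\frac2h\int_{A_j}e^{i\varphi(u)}\left[\hat f(1)+o(1)\right]dW(u).
\end{equation}
The $o(1)$ term is deterministic and uniform in $u$ and $j$. Since $\int_{A_j}e^{2i\varphi}du=O(1)$, the covariance matrix of $(a_{jx},a_{jy})$ is $2Bh^{-2}|\hat f(1)|^2[1+o(1)]$. Hence $\langle|\bm a_j\times\bm n|^2\rangle\ge2cB/h^2$ for all unit $\bm n$, with $c>0$ depending only on $f$.

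Because $|R_j\bm n|=1$, the quantity $1-|\langle R_j\bm n\rangle_j|^2$ is the variance of $R_j\bm n$. It is at least one half of the variance of $\bm a_j\times\bm n$ minus the variance of $\bm r_j$. Thus
\begin{equation}
\|\langle R_j\rangle_j\|^2\le1-cB/h^2+\langle\varrho_j^4\rangle_j,\qquad
\prod_j\|\langle R_j\rangle_j\|^2\le\exp\Big(-cM+\sum_j\langle\varrho_j^4\rangle_j\Big).
\end{equation}
The mean of the last sum is $O(NB^4/h^4)=O(h^{-1/2})$, and the product never exceeds $1$. It follows that $\limsup\|\langle R\rangle\|\le e^{-cM/2}$. Since $M$ is arbitrary, the claim is proved.

\section{Locality of the transition and response to the curvature}
\label{App:local}

(i) {\em Locality.} We set $v=1$. Suppose that $|J^{(k)}(t)|\le{\cal C}_k|t|$ for $|t|\ge A\ge1$ and all $k\ge0$. All the couplings in Sect.~\ref{Sec:weak} satisfy this condition. We use the adiabatic iteration of Berry [\onlinecite{Berry}].

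The angular velocity $(2J,0,t)$ is planar, with magnitude $\Omega_0=(t^2+4J^2)^{1/2}$ and polar angle $\theta_0$. In the frame that turns with it, the angular velocity is again planar. Repeating this step, we obtain
\begin{equation}
\Omega_{k+1}=(\Omega_k^2+\dot\theta_k^2)^{1/2},\qquad\theta_{k+1}=\arctan(\dot\theta_k/\Omega_k).
\end{equation}
The ratio $J/t$ and its derivatives are bounded for $|t|\ge A$. By induction, $\Omega_k/|t|\ge1$ is bounded together with its derivatives, and all derivatives of $\theta_k$ are $O(|t|^{-k})$. For $k\ge1$ the same bound holds for $\theta_k$ itself. Each constant is polynomial in finitely many ${\cal C}_j$.

Let $\bm u_k(t)$ be the direction of the $k$th angular velocity, viewed in the original frame. It depends only on the derivatives of $J$ at the time $t$. It approaches the direction of the field as $|t|\to\infty$, and it solves the Bloch equation up to a residual of size $|\dot\theta_k|$. Therefore
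\begin{equation}
Q[J]=\tfrac12\left[1-\bm u_k(A)\cdot R(A,-A)\bm u_k(-A)\right]+O({\cal C}A^{1-k}).
\end{equation}
Thus two such couplings that coincide on $[-A,A]$ give probabilities that differ by $O({\cal C}A^{-N})$ for every $N$.

We need a linearized form of this statement. Let $\eta$ be supported in $[-2A,2A]$ and equal to a constant $\eta_0$ on $[-A,A]$. Assume that $\eta$ and its derivatives are $O({\cal C}A^2)$. Apply locality to $J_0+\delta\,\eta$ and $J_0+\delta\,\eta_0$, where $\delta=A^{-N'}$ and $N'\ge2$, with the error $O({\cal C}\delta^2)$. Expanding both sides in $\delta$ gives $\Lambda(\eta)=\eta_0Q_0'(J_0)+O({\cal C}A^6\delta)$. Hence, for every $N$,
\begin{equation}
\label{linloc}
\Lambda(\eta)=\eta_0\,Q_0'(J_0)+O({\cal C}A^{-N}).
\end{equation}

(ii) {\em Response to the curvature.} For the constant coupling $J_0$, let $\bm n_{\rm in}$ and $\bm n_{\rm out}$ be the solutions aligned with the field at $t\to-\infty$ and $t\to+\infty$, respectively. Then $\bm n_{\rm out}\cdot\bm n_{\rm in}=1-2Q_0$, and first-order perturbation theory gives
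\begin{equation}
\label{m}
\Lambda(\eta)=\int\eta\,m_x\,dt,\qquad\bm m=\bm n_{\rm out}\times\bm n_{\rm in},\qquad|\bm m|^2=4Q_0(1-Q_0)\le8\pi J_0^2 .
\end{equation}
The vector $\bm m$ is itself a solution of the Bloch equation:
\begin{equation}
\dot m_x=-tm_y,\qquad\dot m_y=tm_x-2J_0m_z,\qquad\dot m_z=2J_0m_y .
\end{equation}
Put $w_1=\chi\,(2J_0^2t^2-1)$ and $w_2=(\ddot w_1+4J_0^2w_1)/t$. The function $w_2$ is smooth, since it equals $8J_0^4t$ on $[-A,A]$. Direct differentiation shows that
\begin{equation}
\frac{d}{dt}\left(w_2m_x+\dot w_1m_y+2J_0w_1m_z\right)=(\dot w_2+t\dot w_1)\,m_x .
\end{equation}
Both $w_1$ and $w_2$ have compact support, so $\Lambda(\dot w_2+t\dot w_1)=0$.

On $[-A,A]$ we have $\dot w_2+t\dot w_1=4J_0^2(t^2+2J_0^2)$. Denote $E=\Lambda\big(\chi\,(t^2+2J_0^2)\big)$. Applying Eq.~(\ref{linloc}) with $\eta_0=0$ to $\eta=\dot w_2+t\dot w_1-4J_0^2\chi\,(t^2+2J_0^2)$ gives $J_0^2|E|\le{\cal C}A^{-N}$. On the other hand, Eq.~(\ref{m}) gives $E^2\le{\cal C}J_0^2A^6$. Combining the two bounds, we get $|E|^3\le{\cal C}A^{6-N}$. So $E$ is smaller than any power of $1/A$, including for $J_0$ near zero.

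Finally, Eq.~(\ref{linloc}) with $\eta=\chi$ yields, for every $N$,
\begin{equation}
\Lambda(\chi t^2)=E-2J_0^2\Lambda(\chi)=-2J_0^2Q_0'(J_0)+O({\cal C}A^{-N}).
\end{equation}
Since $Q_0'(J_0)=-4\pi J_0Q_0(J_0)$, this is Eq.~(\ref{curv}).

\end{document}
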